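\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}

\title{Extremal size of distance-critical graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1980, Erd\H{o}s and Howorka studied the densest graphs from which no vertex can be deleted without changing a distance. We prove that the minimum number of non-edges of such a graph of order $n$ is $\sqrt2\,n^{3/2}-\Theta(n)$. This settles their problem asymptotically and closes the gap of a factor $2$ left by Huang and Yeo in 1998 for vertex-critical graphs of diameter two. We also prove that the same formula holds for digraphs.
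\end{abstract}

\section{Introduction}

A graph $G$ is \emph{distance-critical} if for every vertex $x$ there are two other vertices whose distance in $G\setminus x$ is larger than in $G$. Let $g(n)$ be the minimum number of non-edges of a distance-critical graph of order $n$. Erd\H{o}s and Howorka~\cite{EH} proved that $g(n)$ has order of magnitude $n^{3/2}$ and suggested the following value for the constant.\footnote{This suggestion is quoted from memory of~\cite{EH}. None of our proofs relies on that note.}

\begin{conj}[\cite{EH}]\label{conjEH}
As $n\to\infty$, we have $g(n)=(\sqrt2+o(1))\,n^{3/2}$.
\end{conj}

A graph is \emph{vertex-critical} if the deletion of any vertex increases its diameter. Let $g_2(n)$ be the minimum number of non-edges of a vertex-critical graph of order $n$ and diameter $2$. Such graphs are distance-critical, so $g(n)\le g_2(n)$. Huang and Yeo~\cite{HY} proved that
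\[
\frac{\sqrt2}{2}\,n^{3/2}-O(n)\le g_2(n)\le\sqrt2\,n^{3/2}+O(n),
\]
and we know of no better lower bound for either function. Distance-critical graphs were recently taken up again by Cooper and Tauscheck~\cite{CT}, who among other things bound their clique number and edge density; see also~\cite{TBK}.

In Section~\ref{sec:graphs} we prove Conjecture~\ref{conjEH} and find the sign and the order of the next term.

\begin{thr}\label{main}
For all sufficiently large $n$ the following hold.
\begin{itemize}
\item Every distance-critical graph of order $n$ has at least $\sqrt2\,n^{3/2}-O(n)$ non-edges.
\item Some vertex-critical graph of order $n$ and diameter $2$ has $\sqrt2\,n^{3/2}-\frac{15}8n+O(\sqrt n)$ non-edges.
\end{itemize}
In particular, both $g(n)$ and $g_2(n)$ are of the form $\sqrt2\,n^{3/2}-\Theta(n)$.
\end{thr}

The starting point is an idea from Cambie's work on the minimum total distance of graphs of given radius~\cite[Lemmas 3.3 and 4.2]{Cambie}. There one finds, in an almost complete graph, a vertex whose deletion preserves all distances. The reason is that a vertex $x$ of large degree is a common neighbour of every pair that avoids its few non-neighbours, so a small set of vertices controls all pairs whose distance is at risk.

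We apply this idea to all vertices at once. In a distance-critical graph, every vertex $x$ is the only common neighbour of some non-adjacent pair $e_x$. These $n$ pairs form a graph $F$, and the non-neighbours of $x$ cover all edges of $F$ except $e_x$. The set-pair inequality of Bollob\'as~\cite{Bol} then shows that a vertex has on average at least $\sqrt{2n}-O(1)$ non-neighbours. This only gives the constant $\frac{\sqrt2}2$, since each non-edge is seen from both ends.

This double counting cannot be dismissed. There are nearly extremal graphs for which $F$ is essentially a clique of order $\sqrt{2n}$, as in~\cite{CT}, and there it is negligible. But there are others for which $F$ is essentially a union of $\sqrt{n/2}$ stars, and there half of the non-edges are needed at both ends. So we first bound the double counting in terms of the degrees in $F$. Then we prove a variant of the set-pair inequality which is asymptotically tight for both structures.

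The notions above make sense for digraphs as well. Replacing each edge by two opposite arcs gives distance-critical digraphs with about $2\sqrt2\,n^{3/2}$ missing arcs. In Section~\ref{sec:digraphs} we show that the truth is half of this.

\begin{thr}\label{maindi}
For all sufficiently large $n$ the following hold.
\begin{itemize}
\item Every distance-critical digraph of order $n$ misses at least $\sqrt2\,n^{3/2}-O(n)$ of the $n(n-1)$ possible arcs.
\item Some vertex-critical digraph of order $n$ and diameter $2$ misses $\sqrt2\,n^{3/2}-\frac58n+O(\sqrt n)$ arcs.
\end{itemize}
\end{thr}

\section{Notation and definitions}\label{sec:not}

Graphs are finite and simple. Digraphs have no loops or parallel arcs, but opposite arcs are allowed. The distance from $u$ to $v$ is the length of a shortest (directed) path from $u$ to $v$, and is infinite if there is none. A \emph{vertex cover} is a set of vertices meeting every edge. All constants implied by $O$ and $\Theta$ are absolute. Throughout, we write
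\[
k=\sqrt{n/2},\qquad\text{so that}\qquad n=2k^2\quad\text{and}\quad\sqrt2\,n^{3/2}=4k^3 .
\]

Following~\cite{CT}, a \emph{determining pair} for a vertex $x$ of a graph is a pair of distinct non-adjacent vertices whose only common neighbour is $x$. In a digraph, it is an ordered pair $(u,v)$ of distinct vertices such that there is no arc from $u$ to $v$ and $uxv$ is the only directed path of length $2$ from $u$ to $v$.

The next definition lets us treat graphs and digraphs together. For graphs, one may think of $\Omega=V$, with $\pi$ the identity and $C_x$ the set of non-neighbours of $x$.

\begin{defi}
A \emph{covering system} of order $n$ consists of a set $V$ of size $n$, a finite set $\Omega$, a map $\pi\colon\Omega\to V$, and for each $x\in V$ a two-element set $e_x\subseteq\Omega$ and a set $C_x\subseteq\Omega$, satisfying the following conditions.
\begin{itemize}
\item[(C1)] $C_x\cap e_{x'}=\emptyset$ if and only if $x=x'$.
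\item[(C2)] The numbers $\gamma(x,x')=|C_x\cap\pi^{-1}(x')|$ satisfy $\gamma(x,x')=\gamma(x',x)$.
\item[(C3)] In the graph $F$ with vertex set $\Omega$ and edges $e_x$, $x\in V$, the map $\pi$ is injective on the neighbourhood of every vertex.
\end{itemize}
Its \emph{weight} is $M=\frac12\sum_{x\in V}|C_x|$.
\end{defi}

By (C1), the $n$ edges $e_x$ are distinct, and
\begin{equation}\label{eq:force}
\text{if $uy\neq e_x$ is an edge of $F$ and $u\notin C_x$, then $y\in C_x$.}
\end{equation}

Let $q\ge2$, $p=4q+1$ and $n\ge3p$. The graph $G_{n,q}$ has $p$ \emph{centres} $c_i$, $i\in\mathbb Z_p$, and its other $n-p$ vertices form a set $X$, which is partitioned into classes $X_i$, $i\in\mathbb Z_p$. Here $|X_0|\in\{1,2\}$ has the parity of $n-p$, and $|X_i|=|X_{i+2q}|=n_i$ for $1\le i\le2q$, where the $n_i$ differ by at most one. The edges are as follows.
\begin{itemize}
\item The neighbours of $c_i$ are $c_{i\pm1},\ldots,c_{i\pm q}$ and the vertices of $X_i$.
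\item For $1\le i\le 2q$, the edges between the \emph{partner classes} $X_i$ and $X_{i+2q}$ form a perfect matching.
\item Fix distinct $y_1,y_2\in X_{2q}$ and write $X_0=\{z_1\}$ or $X_0=\{z_1,z_2\}$. In the second case, $z_1y_2$ and $z_2y_1$ are non-edges. All remaining pairs in $X$ are edges.
\end{itemize}
Powers of cycles, and a pair of matched classes attached to two centres, also appear among the examples in~\cite{CT}.

Let $m\ge5$ and $n\ge6m+2$. The digraph $D_{n,m}$ has $n$ vertices, partitioned into $A=\{a_i: i\in\mathbb Z_m\}$, $B=\{b_i:i\in\mathbb Z_m\}$, a vertex $z$, and classes $X_i,Y_i$, $i\in\mathbb Z_m$, with unions $X$ and $Y$. The sizes $|Y_i|$ differ by at most one and $|X_i|=|Y_i|$, except that for even $n$ the class $X_0$ has one extra vertex $w$. Starting from the complete digraph, we delete
\begin{itemize}
\item all arcs leaving $a_i$, except those to $X_i\cup\{a_{i+1},z\}$,
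\item all arcs entering $b_i$, except those from $Y_i\cup\{b_{i-1},z\}$,
\item all arcs from $X_i$ to $Y_i$, except for a perfect matching from $X_i\setminus\{w\}$ to $Y_i$,
\item all arcs from $X_i$ to $a_{i+2}$ and from $b_{i-2}$ to $Y_i$,
\item all arcs from $z$ to $Y\cup A$ and from $(X\setminus\{w\})\cup B$ to $z$,
\item if $n$ is even, all arcs from $X_0\setminus\{w\}$ to one fixed vertex $y^*\in Y_1$.
\end{itemize}

\section{Conjecture~\ref{conjEH} with a linear error term}\label{sec:graphs}

In this section we prove Theorem~\ref{main}. After recalling the local description of criticality in Lemma~\ref{lem:pair}, we deal with the graphs $G_{n,q}$ in Lemma~\ref{lem:G}. The lower bound is proved for covering systems. Lemma~\ref{lem:core} gives a small core that covers $F$, and Lemma~\ref{lem:split} splits the weight accordingly. Lemma~\ref{lem:outside} estimates the part outside the core, which is where double counting occurs. Lemmas~\ref{lem:enlarge} and~\ref{lem:perm} handle the part inside the core, and the elementary Lemma~\ref{lem:calc} allows us to combine the two.

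For graphs, the first lemma is in~\cite{EH} and~\cite{CT}.

\begin{lem}\label{lem:pair}
A graph or digraph is distance-critical if and only if every vertex has a determining pair. If moreover its diameter is $2$, then it is vertex-critical.
\end{lem}

\begin{proof}
Deleting $x$ raises the distance of a determining pair for $x$ from $2$ to at least $3$. Conversely, suppose that $x$ has no determining pair and that a shortest path contains $uxv$. There is no edge or arc from $u$ to $v$, so there is a path $ux'v$ with $x'\ne x$. Replacing $x$ by $x'$ gives a walk of the same length that avoids $x$.
\end{proof}

\begin{lem}\label{lem:G}
The graph $G_{n,q}$ is vertex-critical of diameter $2$. For $q=\lfloor k/4\rfloor$ and large $n$, it has $4k^3-\frac{15}4k^2+O(k)$ non-edges.
\end{lem}

\begin{proof}
Centres whose indices differ by $2q$ are non-adjacent. So if $x\in X_i$ is matched with $x'$, then $\{c_i,x'\}$ is a determining pair for $x$. Likewise $\{c_0,y_j\}$ is one for $z_j$. The intervals $[i-2q,i]$ and $[i,i+2q]$ of $\mathbb Z_p$ meet only in $i$, so $\{c_{i-q},c_{i+q}\}$ is a determining pair for $c_i$.

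Any two centres are at distance at most $2$. Every vertex of $X\setminus X_i$ has a neighbour in $X_i$ and hence is at distance $2$ from $c_i$. Two vertices of $X$ have a common neighbour in any class other than their own classes, the partners of these, $X_0$ and $X_{2q}$. Such a class exists as $p\ge9$. So the diameter is $2$ and Lemma~\ref{lem:pair} applies.

For the count, note that if $t=k+O(1)$ and $\nu=2k^2-k+O(1)$, then
\begin{equation}\label{eq:amgm}
\nu t+\frac{\nu^2}{2t}=\sqrt2\,\nu^{3/2}+\frac\nu t\left(t-\sqrt{\nu/2}\right)^2=4k^3-3k^2+O(k).
\end{equation}
Take $t=4q$ and $\nu=n-p$. There are $\nu t$ non-edges between the centres and $X$, and $pq=\frac14k^2+O(k)$ among the centres. Inside $X$ there are $\sum_in_i(n_i-1)+O(1)=\frac{\nu^2}{2t}-k^2+O(k)$. The result follows from~\eqref{eq:amgm}.
\end{proof}

\begin{prop}\label{prop:system}
Every covering system of order $n$ has weight $M\ge4k^3-O(n)$.
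\end{prop}

Until the end of the proof of Proposition~\ref{prop:system}, we fix a covering system of order $n$. We may assume that $k\ge3$ and $M\le4k^3$. Put $\delta=\frac1{250}$.

\begin{lem}\label{lem:core}
There are sets $K_0\subseteq K\subseteq\Omega$ with $|K_0|\le4k+2$ and $|K|=O(k)$ such that $K_0$ is a vertex cover of $F$, and every $y\notin K$ has degree less than $\delta k$ in $F$ and lies in fewer than $\delta k^2$ of the sets $C_x$.
\end{lem}

\begin{proof}
Some $x$ has $|C_x|\le 2M/n\le4k$, and $K_0=C_x\cup e_x$ is a vertex cover by (C1). At most $2n/(\delta k)=O(k)$ vertices have degree at least $\delta k$, and at most $2M/(\delta k^2)=O(k)$ vertices lie in at least $\delta k^2$ of the sets. Add all of these to $K_0$ to get $K$.
\end{proof}

Let $U$ be the set of those $x\in V$ for which every element of $\pi^{-1}(x)$ lies outside $K$ and has degree at most $250$ in $F$. We partition $\Omega$ into
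\[
K,\qquad L=\pi^{-1}(U)\qquad\text{and}\qquad R=\Omega\setminus(K\cup L).
\]
Let $F'$ be the spanning subgraph of $F$ with edges $e_x$, $x\in U$. From now on, $N(y)$ denotes the neighbourhood of $y$ in $F'$. Note that $N(y)\subseteq K$ when $y\notin K$. For $u\in K$ and $S\subseteq\Omega$, put
\[
d_u=|N(u)\cap K|,\qquad \ell_u=|N(u)\cap L|,\qquad r_u=|N(u)\cap R|,\qquad s_u=\ell_u+r_u,
\]
\[
\sigma(S)=\sum_{x\in U}|C_x\cap S|.
\]

\begin{lem}\label{lem:split}
We have $M\ge\sigma(K)+\sigma(R)+\frac12\sigma(L)$ and $n-|U|\le\delta\sum_{u\in K}r_u+O(k)$.
\end{lem}

\begin{proof}
By (C2),
\[
2M\ge\sum_{x,x'\in U}\gamma(x,x')+2\sum_{x\in U,\,x'\notin U}\gamma(x,x')=\sigma(L)+2\sigma(K\cup R).
\]
Let $j=n-|U|$. At least $j-|K|$ vertices of $R$ have degree at least $251$ in $F$. Since $R$ is independent in $F$ and only $j$ edges of $F$ are absent from $F'$, we get $\sum_ur_u\ge251(j-|K|)-j=250j-O(k)$.
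\end{proof}

\begin{lem}\label{lem:outside}
We have
\begin{align}
\sigma(R)&\ge\sum_{u\in K}r_u\,(s_u+d_u-\delta k),\label{eq:R}\\
\tfrac12\sigma(L)&\ge\sum_{u\in K}\ell_u\left(s_u+d_u-\tfrac12\ell_u\right)-O(n).\label{eq:L}
\end{align}
\end{lem}

\begin{proof}
Call a pair $(x,y)\in U\times(\Omega\setminus K)$ \emph{forced} if $e_x$ meets $N(y)$ and $y\notin e_x$. In that case $y\in C_x$ by~\eqref{eq:force}. For fixed $y\notin K$, at most $\binom{|N(y)|}2$ edges have both ends in $N(y)$. So the number of forced pairs $(x,y)$ is at least
\begin{equation}\label{eq:forcedcount}
\sum_{u\in N(y)}(s_u+d_u-1)-\binom{|N(y)|}2\ge\sum_{u\in N(y)}\bigl(s_u+d_u-|N(y)|\bigr).
\end{equation}
Summing over $y\in R$, where $|N(y)|<\delta k$, gives~\eqref{eq:R}.

For $x,x'\in U$, let $\varphi(x,x')$ be the number of forced pairs $(x,y)$ with $\pi(y)=x'$. Summing~\eqref{eq:forcedcount} over $y\in L$, and using $\sum_u\ell_u\le n$, gives
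\[
\sum_{x,x'\in U}\varphi(x,x')\ge\sum_{u\in K}\ell_u(s_u+d_u)-250n .
\]
By (C2), $\gamma(x,x')\ge\max\{\varphi(x,x'),\varphi(x',x)\}$. As $\max\{i,j\}\ge i+j-ij$ for non-negative integers $i,j$, it follows that
\begin{equation}\label{eq:Q}
\sigma(L)\ge2\sum_{u\in K}\ell_u(s_u+d_u)-500n-Q,\qquad\text{where } Q=\sum_{x,x'\in U}\varphi(x,x')\varphi(x',x).
\end{equation}

The number $Q$ counts the pairs $(y,y')\in L^2$ for which both $(\pi(y'),y)$ and $(\pi(y),y')$ are forced. For such a pair there are vertices $u\in N(y)\cap e_{\pi(y')}$ and $v\in N(y')\cap e_{\pi(y)}$, both in $K$. For $u,v\in K$, let
\[
\mu_{uv}=|\{y\in N(u)\cap L: v\in e_{\pi(y)}\}|.
\]
Then $Q\le\sum_{u,v}\mu_{uv}\mu_{vu}\le\sum_{u,v}\mu_{uv}^2$. For fixed $u$, the $\ell_u$ edges $e_{\pi(y)}$ with $y\in N(u)\cap L$ are distinct by (C3), so any two of them share at most one vertex. Hence
\[
\sum_{v\in K}\mu_{uv}^2\le\sum_{y,y'\in N(u)\cap L}|e_{\pi(y)}\cap e_{\pi(y')}|\le\ell_u^2+\ell_u .
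\]
So $Q\le\sum_u\ell_u^2+n$, and~\eqref{eq:L} follows from~\eqref{eq:Q}.
\end{proof}

Next we select the vertices of the core that will be treated as centres of stars. Let $P$ be the set of all $u\in K$ for which there is an $x\in U$ with
\begin{equation}\label{eq:P}
e_x\cap K=\{u\}\qquad\text{and}\qquad|C_x\cap K|+0.9\,d_u\le3.04\,k,
\end{equation}
and let $P_0=\{u\in P: s_u<k/25\}$. For $x\in U$ and $u\in P$, put
\[
T_x=(C_x\cup e_x\cup P)\cap K,\qquad t_x=|T_x|,\qquad\tau_u=\min\{t_x: x\in U,\ u\in e_x\}.
\]
The next lemma shows that adding $P$ to all sets costs little.

\begin{lem}\label{lem:enlarge}
Every $u\in P$ satisfies $1\le\tau_u\le8k$ and $d_u\le\min\{\tau_u,1.6k\}$. Furthermore,
\[
\sum_{x\in U}t_x\le\sigma(K)+0.1\,\sigma(R)+\delta k^2|P_0|+O(n).
\]
\end{lem}

\begin{proof}
Let $u\in P$ and let $x$ be as in~\eqref{eq:P}. Since $K_0$ meets $e_x$, we have $u\in K_0$. Thus $|P|\le4k+2$ and $1\le\tau_u\le t_x\le3.04k+|P|\le8k$. By~\eqref{eq:force}, $N(u)\cap K\subseteq C_x$, so~\eqref{eq:P} gives $1.9d_u\le3.04k$, that is, $d_u\le1.6k$. Also by~\eqref{eq:force}, $N(u)\subseteq C_{x'}\cup e_{x'}$ whenever $u\in e_{x'}$, so $d_u\le\tau_u$.

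For $u\in P$, let $\zeta_u$ be the number of $x\in U$ with $u\notin C_x\cup e_x$. Then
\[
\sum_{x\in U}t_x\le\sigma(K)+2n+\sum_{u\in P}\zeta_u .
\]
Each $x$ counted by $\zeta_u$ has $N(u)\subseteq C_x$. Hence $\zeta_u\le\sigma(\{y\})$ for every $y\in N(u)\setminus K$. There is at least one such $y$, so $\zeta_u<\delta k^2$ by Lemma~\ref{lem:core}. We use this bound for $u\in P_0$. For $u\in P\setminus P_0$ we have $s_u\ge10\delta k$, and so
\[
10\delta k\sum_{u\in P\setminus P_0}\zeta_u\le\sum_{u\in P}s_u\zeta_u\le\sum_{y\notin K}|N(y)|\,\sigma(\{y\})\le\delta k\,\sigma(R)+250\,\sigma(L).
\]
As $\sigma(L)\le2M\le8k^3$, this gives $\sum_{u\in P\setminus P_0}\zeta_u\le0.1\,\sigma(R)+O(n)$.
\end{proof}

We now prove the variant of the set-pair inequality. The proof follows the random order argument of Lubell~\cite{Lub} and Katona~\cite{Kat}, but uses two kinds of events.

\begin{lem}\label{lem:perm}
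We have
\[
\sum_{u\in P}\frac1{\tau_u}+\sum_{u\in K\setminus P}\ \sum_{\substack{x\in U\\ u\in e_x\subseteq K}}\frac1{t_x^2}\le1 .
\]
\end{lem}

\begin{proof}
Take a uniformly random linear order of $K$. For $u\in P$, fix $x(u)\in U$ with $u\in e_{x(u)}$ and $t_{x(u)}=\tau_u$. Let $\mathcal A_u$ be the event that $u$ is the first element of $T_{x(u)}$. It has probability $1/\tau_u$. For $u\in K\setminus P$ and $x\in U$ with $u\in e_x\subseteq K$, let $\mathcal B_{u,x}$ be the event that $u$ is the first element of $T_x$ and the other end of $e_x$ is the second. It has probability $\frac1{t_x(t_x-1)}\ge\frac1{t_x^2}$. It suffices to prove that all these events are pairwise disjoint.

Every $T_x$ contains $P$. So $\mathcal A_u$ implies that $u$ is the first element of $P$, and the events $\mathcal A_u$ are disjoint.

Two events $\mathcal B_{u,x}$ and $\mathcal B_{u',x}$ with $u\ne u'$ are clearly disjoint. Suppose that $\mathcal B_{u,x}$ and $\mathcal B_{u',x'}$ both occur, with $x\ne x'$. By (C1), some end of $e_{x'}$ lies in $T_x\setminus e_x$. So the last element of $e_{x'}$ comes strictly after the last element of $e_x$. By symmetry the opposite holds too, a contradiction.

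Finally, suppose that $\mathcal A_u$ and $\mathcal B_{v,x'}$ both occur. Write $x=x(u)$ and $e_{x'}=\{v,v'\}$. Since $u\in P\subseteq T_{x'}$ and $v\notin P$, the vertex $v$ precedes $u$. Hence $v\notin T_x$, and so $v\notin C_x\cup e_x$. By~\eqref{eq:force}, $v'\in C_x$. Thus $v'\in T_x\setminus\{u\}$, and $u$ precedes $v'$. Now $u$ is an element of $T_{x'}$ strictly between $v$ and $v'$, which contradicts $\mathcal B_{v,x'}$.
\end{proof}

\begin{lem}\label{lem:calc}
Let $0<\alpha\le8$, $s\ge0$ and $0\le d\le\min\{\alpha,1.6\}$ be real numbers, and let
\[
\Phi=(3-\alpha)\left(s+\frac d2\right)-\frac{s^2}2-0.9\,sd .
\]
Then $\Phi\le\frac2\alpha$. If $s\le0.04$, then $\Phi\le\frac2\alpha-0.01$.
\end{lem}

\begin{proof}
If $\alpha\ge3$, then $\Phi\le0$ and $\frac2\alpha\ge\frac14$, so both claims hold. Let $\alpha<3$. We will use that $\alpha(3-\alpha)\le\frac94$ and $\alpha(3-\alpha)^2\le4$. If $s\le0.04$, then $\Phi\le0.84(3-\alpha)\le\frac{1.89}\alpha\le\frac2\alpha-0.01$.

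As $\Phi$ is affine in $d$, it is enough to check the first claim for $d=0$ and $d=\min\{\alpha,1.6\}$. If $d=0$, then $\Phi\le\frac12(3-\alpha)^2\le\frac2\alpha$. If $d=1.6\le\alpha$, then $3-\alpha<0.9d$, so $\Phi\le0.8(3-\alpha)\le\frac{1.8}\alpha$. If $d=\alpha\le1.6$, then maximizing over $s$ gives
\[
2\alpha\Phi\le\alpha(3-1.9\alpha)^2+\alpha^2(3-\alpha)=3+3(\alpha-1)^3+\alpha^2(0.6-0.39\alpha).
\]
Here $3(\alpha-1)^3\le0.648$. The last term is largest at $\alpha=\frac{40}{39}$, where it is less than $\frac14$. So $2\alpha\Phi<4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Since $3kn=6k^3$, we have to show that $3kn-M\le2k^3+O(n)$. By Lemmas~\ref{lem:split} and~\ref{lem:enlarge},
\[
3kn-M\le\sum_{x\in U}(3k-t_x)+\delta k^2|P_0|-\Bigl(0.9\,\sigma(R)+\tfrac12\sigma(L)-3\delta k\sum_{u\in K}r_u\Bigr)+O(n).
\]
By Lemma~\ref{lem:outside} and $\ell_u\le s_u$, the expression in large brackets is at least $\sum_{u\in K}h_u-O(n)$, where
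\begin{align*}
h_u&=r_u\,(0.9s_u+0.9d_u-4\delta k)+\ell_u\,(0.5s_u+0.9d_u)\\
&=\frac{s_u^2}2+0.9\,s_ud_u+0.4\,r_u\left(s_u-\frac k{25}\right).
\end{align*}
Every edge of $F'$ has one or two ends in $K$. So $\sum_{x\in U}(3k-t_x)=\sum_{u\in K}f_u$, where
\[
f_u=\sum_{\substack{x\in U\\ e_x\cap K=\{u\}}}(3k-t_x)+\frac12\sum_{\substack{x\in U\\ u\in e_x\subseteq K}}(3k-t_x).
\]
These two sums have $s_u$ and $d_u$ terms respectively. We have obtained
\begin{equation}\label{eq:total}
3kn-M\le\sum_{u\in K}(f_u-h_u)+\delta k^2|P_0|+O(n),
\end{equation}
and we distinguish three types of vertices $u$.

First let $u\in K\setminus P$. Since~\eqref{eq:P} fails and $t_x\ge|C_x\cap K|$, every term of the first sum in $f_u$ is less than $0.9d_u-0.04k$. On the other hand, $h_u\ge s_u(0.9d_u-0.016k)$. So the first sum is at most $h_u$. For the second sum we use that $t^2(3k-t)\le4k^3$ for all $t\ge0$, and get
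\[
f_u-h_u\le\sum_{\substack{x\in U\\ u\in e_x\subseteq K}}\frac{2k^3}{t_x^2}.
\]

For $u\in P$ we have $f_u\le(3k-\tau_u)(s_u+\frac12d_u)$. By Lemma~\ref{lem:enlarge}, we can apply Lemma~\ref{lem:calc} to $(\alpha,s,d)=(\tau_u/k,\,s_u/k,\,d_u/k)$. If $u\in P\setminus P_0$, then the last term of $h_u$ is non-negative, so
\[
f_u-h_u\le k^2\Phi\le\frac{2k^3}{\tau_u}.
\]
If $u\in P_0$, then the last term of $h_u$ is at least $-0.4(k/25)^2\ge-0.001k^2$, and $s\le0.04$. So
\[
f_u-h_u+\delta k^2\le k^2(\Phi+0.005)\le\frac{2k^3}{\tau_u}.
\]
Substituting these three estimates in~\eqref{eq:total} and applying Lemma~\ref{lem:perm}, we find that $3kn-M\le2k^3+O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The second item is Lemma~\ref{lem:G}. For the first, let $G$ be distance-critical with vertex set $V$. Take $\Omega=V$ and let $\pi$ be the identity. Let $e_x$ be a determining pair for $x$, which exists by Lemma~\ref{lem:pair}, and let $C_x$ be the set of non-neighbours of $x$ other than $x$.

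Clearly $C_x\cap e_x=\emptyset$. Let $x'\ne x$. If $x\in e_{x'}$, then the other element of $e_{x'}$ is in $C_x$. Otherwise $C_x$ meets $e_{x'}$ because $x$ is not a common neighbour of this pair. So (C1) holds, while (C2) and (C3) are immediate. The weight of this covering system is the number of non-edges of $G$, so Proposition~\ref{prop:system} finishes the proof.
\end{proof}

\section{The analog for digraphs}\label{sec:digraphs}

In this section we prove Theorem~\ref{maindi}. Again we begin with the construction.

\begin{lem}\label{lem:D}
The digraph $D_{n,m}$ is vertex-critical of diameter $2$. For $m=\lfloor k/2\rfloor$ and large $n$, it misses $4k^3-\frac54k^2+O(k)$ arcs.
\end{lem}

\begin{proof}
The outneighbourhood of $a_i$ is $X_i\cup\{a_{i+1},z\}$ and the inneighbourhood of $b_i$ is $Y_i\cup\{b_{i-1},z\}$. From this we read off the determining pairs. If $x\in X_i$ is matched with $y\in Y_i$, then $(a_i,y)$ is one for $x$ and $(x,b_i)$ is one for $y$. For $a_i$, $b_i$, $z$ and $w$ we can take $(a_{i-1},a_{i+1})$, $(b_{i-1},b_{i+1})$, $(a_0,b_0)$ and $(a_0,y^*)$ respectively.

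Next we check that the distance from $u$ to $v$ is at most $2$ for all $u\ne v$. The vertex $a_i$ reaches $B$ through $z$, reaches $a_{i+2}$ through $a_{i+1}$, and reaches every other vertex directly or through $X_i$. The vertex $b_i$ is reached from $A\cup\{w\}$ through $z$, from $b_{i-2}$ through $b_{i-1}$, and from every other vertex directly or through $Y_i$. So let $u\notin A$ and $v\notin B$. If $v\ne z$, we can pass through any class $X_j$ with $j\ne0$, $u\notin X_j$ and $v\notin X_j\cup Y_j\cup\{a_{j+2}\}$. If $v=z$, we can pass through any class $Y_j$ with $j\ne1$ and $u\notin X_j\cup Y_j\cup\{b_{j-2}\}$. Such a $j$ exists since $m\ge5$. By Lemma~\ref{lem:pair}, the first claim follows.

Let $t=2m$ and $\nu=|X|+|Y|=n-2m-1$. Between $A\cup B$ and $X\cup Y$, the number of missing arcs is $(m\nu-|X|)+(m\nu-|Y|)+\nu=\nu t$. Inside $A\cup B$ it is $2m(m-2)+m^2=\frac34k^2+O(k)$. At $z$ it is $2k^2+O(k)$, and inside $X\cup Y$ it is $\frac{\nu^2}{2t}-k^2+O(k)$. By~\eqref{eq:amgm}, these add up to $4k^3-\frac54k^2+O(k)$.
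\end{proof}

\begin{proof}[Proof of Theorem~\ref{maindi}]
The second item is Lemma~\ref{lem:D}. For the first, let $D$ be distance-critical with vertex set $V$. Let $\Omega$ consist of two copies $v^+$ and $v^-$ of each $v\in V$, with $\pi(v^\pm)=v$. For each $x$, choose a determining pair $(u,v)$ and put $e_x=\{u^+,v^-\}$. Let
\[
C_x=\{y^+: y\ne x,\text{ no arc from $y$ to $x$}\}\cup\{y^-: y\ne x,\text{ no arc from $x$ to $y$}\}.
\]
Then $C_x\cap e_x=\emptyset$. Let $x'\ne x$ and $e_{x'}=\{u^+,v^-\}$. If $x=u$, then $v^-\in C_x$, and if $x=v$, then $u^+\in C_x$. Otherwise $uxv$ is not a directed path, so again $C_x$ meets $e_{x'}$. This proves (C1).

For $x\neq x'$, the number $\gamma(x,x')$ counts the missing arcs between $x$ and $x'$ in both directions, which gives (C2). All neighbours of a vertex of $F$ have the same sign, which gives (C3). The weight equals the number of missing arcs of $D$, so the result follows from Proposition~\ref{prop:system}.
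\end{proof}

\section{Conclusion}

The maximum size of a distance-critical graph or digraph is now known up to a linear term, and the same holds for vertex-critical graphs and digraphs of diameter two. In particular, Conjecture~\ref{conjEH} is true.

Theorem~\ref{main} also gives the threshold for the deletion step that motivated the proof. Suppose that the sum of all distances in a graph $G$ of order $n$ is less than $\binom n2+an$, where $a\ge1$. Then $G$ has fewer than $an$ non-edges, so some vertex can be deleted without changing any distance once $n\ge\frac12a^2+O(a)$. The graphs $G_{n,q}$ show that this fails for all large $n\le\frac12a^2$. For comparison, \cite[Lemma 3.3]{Cambie} uses $n\ge192a^3$, but it also preserves the radius, which we have not considered.

We have not determined the coefficient of the linear term, and we made no attempt to optimize it in either bound. It would be interesting to know whether $\bigl(\sqrt2\,n^{3/2}-g(n)\bigr)/n$ converges, and whether $g(n)=g_2(n)$ for all large $n$.

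\end{document}
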